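\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\psr}{\operatorname{psr\text{-}cc}}
\newcommand{\isr}{\operatorname{isr\text{-}cc}}
\newcommand{\SC}{\textsc{SubspaceContainment}}
\newcommand{\Bad}{\textsc{Bad}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Tight Bounds for Total Functions\\ with Imperfectly Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Guruswami, Meka and Sudan showed that a $k$-bit public-coin protocol can be simulated with $2^{O(k)}$ bits when the players hold only $\rho$-correlated random bits, and that some promise problem requires $2^{\Omega(k)}$ bits. We show that the worst-case cost is $\Theta(2^k/\rho^2)$, with absolute constants, for all $0<\rho<1$, and that it is attained by a \emph{total} function with a one-way protocol. The function asks whether Alice's subspace lies inside Bob's with a given codimension. The lower bound combines a Gaussian normal form for protocols with Ramsey's theorem for vector spaces, and needs very long inputs. We also give a total function on $n$ bits that costs $O(\log\log n)$ with public coins and $\Omega((1-\rho)\log n)$ with $\rho$-correlated bits. Hence the $\log n$ overhead in Newman's theorem remains necessary for every fixed $\rho<1$.
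\end{abstract}

\section{Introduction}

Public coins let two players sample the same object from a huge universe without naming it. Suppose Alice has a set $A$, Bob has a set $B$ that is $q$ times larger, and they want to know whether $A\subseteq B$. They order the universe at random, Alice hashes the first element of $A$, and Bob compares the hash with those of the first $O(q)$ elements of $B$. This takes $\log q+O(1)$ bits. It is correct provided that either all of $A$ lies in $B$ or a good fraction of $A$ does not.

What remains of such savings if the two copies of the coins differ slightly? The question was raised by Bavarian, Gavinsky and Ito~\cite{BGI} for simultaneous messages, and by Canonne, Guruswami, Meka and Sudan~\cite{CGMS} for interactive protocols. In the model of~\cite{CGMS}, corresponding bits of the two random strings have correlation $\rho$. The main theorem there has two parts. Every $k$-bit public-coin protocol can be simulated with $2^{O(k)}$ bits; the proof gives $O(4^k/\rho^2)$. Conversely, a promise problem much like the one above has a one-way public-coin protocol of $O(\log q)$ bits but needs $\Omega(\sqrt q)$ bits whenever $\rho<1$.

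The simulation was later extended to other sources by Ghazi and Jayram~\cite{GJ}, and to entanglement-assisted protocols by Kundu and Lalonde~\cite{KL}, in both cases at cost $2^{O(k)}$. Inserting the bound of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS} for estimating correlations into the argument of~\cite{CGMS} raises $\sqrt q$ to $q$. The resulting bound still concerns a promise problem, and does not grow as $\rho\to0$.

Ghazi, Kamath and Sudan~\cite{GKS} asked whether the exponential loss can occur for total functions. They showed that for total permutation-invariant functions the loss is only polynomial, up to an additive $O(\log\log n)$. To our knowledge no superpolynomial separation was known for any total function.

We answer their question, and determine the worst-case loss up to an absolute constant factor. The hard function is the example above with $A$ and $B$ linear subspaces. No promise is needed, since a subspace that is not contained in $B$ has most of its points outside $B$. We then turn to the input length, and show that an exponential gap for a total function already appears at $k=O(\log\log n)$. By Newman's theorem~\cite{New}, it cannot appear for $k$ of a larger order.

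\section{Model, Formal Description of Results and Main Ideas}

Logarithms are in base $2$. We write $\F=\F_4$, and $M\preceq M'$ if $M'-M$ is positive semidefinite. The adjoint of a map $\varphi$ between real Hilbert spaces is $\varphi^*$.

\subsection{Model}

Alice has an input $x$ and a string $r$, and Bob has an input $y$ and a string $s$. The strings have any finite length, and the pairs $(r_i,s_i)\in\{\pm1\}^2$ are independent, with uniform marginals and $\E[r_is_i]=\rho$. Both players also have private coins. Bob produces the output, which must be correct with probability at least $2/3$ on every legal input.

The least cost of a protocol for $F$ is $\isr_\rho(F)$. The public-coin complexity is $\psr(F)=\isr_1(F)$, and the superscript ``ow'' restricts to one message from Alice to Bob. Cost means the worst-case number of bits sent. By truncation and repetition, our lower bounds also hold for the expected cost used in~\cite{CGMS}, up to a constant factor.

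\subsection{Problems, Results and Techniques}

\subsubsection{The exact cost of imperfect sharing}

The upper bound is a small sharpening of the one in~\cite{CGMS}.

\begin{theorem}\label{thm:upper}
Let $0<\rho\le1$. Every promise problem $F$ with $\psr(F)\le k$ satisfies $\isr^{\rm ow}_\rho(F)=O(2^k/\rho^2)$.
\end{theorem}

Our main result is that the following total function meets this bound.

\begin{definition}
In $\SC^N_j$, Alice and Bob receive arbitrary $N\times N$ matrices over $\F$, with row spaces $A$ and $B$ respectively. The answer is $1$ if $A\subseteq B$ and $\dim B=\dim A+j$, and $0$ otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
For every $k\ge5$ there are total functions $F_n\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ with $\psr^{\rm ow}(F_n)\le k$ such that, for every $\rho\in(0,1)$ and all $n\ge n_0(k,\rho)$,
\[
\isr_\rho(F_n)\ \ge\ 2^{-20}\cdot\frac{2^k}{\rho^2}.
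\]
\end{theorem}

\subsubsection{Short inputs}

As in~\cite{CGMS}, the lower bound holds for all sufficiently large $n$, and our proof gives no explicit $n_0$. Newman's theorem gives $\isr_\rho(F)\le\psr(F)+O(\log n)$, which limits what is possible at a given length. A second function reaches this limit.

\begin{theorem}\label{thm:short}
There are total functions $F_n\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ with $\psr(F_n)=O(\log\log n)$ such that $\isr_\rho(F_n)=\Omega((1-\rho)\log n)$ for every $\rho\in[0,1)$ and all sufficiently large $n$.
\end{theorem}

\paragraph{Remarks on the proofs.}
The lower bound of~\cite{CGMS} applies an invariance principle to the \emph{inputs}, whose coordinates are independent and weakly correlated. Nested subspaces have no such structure. They even share many points exactly, and a protocol may use these points as common randomness.

We instead apply a limit theorem to the \emph{random strings}. We show that any short protocol behaves like one from a finite list, in which each player sees a bounded number of Gaussians. The inputs then affect only the choice from the list and one cross-covariance matrix. This rests on a decomposition of Gaussian polynomials due to De and Servedio~\cite{DS}, which was used for non-interactive simulation in~\cite{DMN} and developed for sequences by Herry, Malicet and Poly~\cite{HMP}. We include a proof of the form we need.

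Next, Ramsey's theorem for vector spaces gives a family of inputs on which the cross-covariance is nearly invariant under translations. This is what prevents the inputs from serving as a seed. Ramsey arguments of a similar spirit were used against constant-cost oracles by Fang, Hambardzumyan, Harms and Hatami~\cite{FHHH}. Our averaging step resembles the proof that spreadable sequences are exchangeable~\cite{RN}. Fourier analysis then gives a yes-instance and a no-instance whose Gaussians differ only in a part with correlation $O(\rho2^{-k/2})$, and~\cite{HLPS} bounds the cost of noticing this part.

Theorem~\ref{thm:short} uses cheat sheets~\cite{ABK,Anshu} checked by a fully linear proof~\cite{Boneh}. This combination is due to Gavinsky~\cite{Gav}, and was applied to classical protocols by Wang and Wu~\cite{WW}. We use the Hadamard proof of~\cite{ALMSS}, which can be checked with $O(1)$ bits. The lower bound joins the cheat-sheet argument of~\cite{Anshu} to a quantitative version of an idea in~\cite{CGMS}: remove all correlation from the coordinates that are often influential.

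\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:general} gives the protocols and reduces Theorem~\ref{thm:main} to a lower bound for subspace containment. Section~\ref{sec:lower} proves that bound assuming the normal form, which is established in Section~\ref{sec:normal}. Section~\ref{sec:short} proves Theorem~\ref{thm:short}.

\section{General connection between perfect and imperfect sharing}\label{sec:general}

\subsection{Upper bound on ISR in terms of PSR}

We follow the inner-product simulation of~\cite{CGMS}, keeping track of a factorization norm as in~\cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The $\pm1$ output of a deterministic $k$-bit protocol can be written as $\ip{u(x)}{v(y)}$ with $\|u(x)\|,\|v(y)\|\le2^{k/4}$. For $k=0$, take $u=1$ and let $v(y)$ be Bob's output. For $k>0$, say Alice speaks first, and let $(u_0,v_0)$ and $(u_1,v_1)$ represent the two subtrees. Let $u$ be $2^{1/4}(u_0,0)$ or $2^{1/4}(0,u_1)$ according to her bit, and let $v=2^{-1/4}(v_0,v_1)$. The case where Bob speaks first is symmetric.

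A weighted direct sum over the public coins represents the expected output of a randomized protocol with the same norm bounds. After normalizing, we have unit vectors whose inner product has the correct sign and absolute value at least $\beta=2^{-k/2}/3$.

If $g,g'$ are $\rho$-correlated standard Gaussian vectors, then
\[
\E\bigl[\operatorname{sgn}\ip ug\operatorname{sgn}\ip v{g'}\bigr]=\tfrac2\pi\arcsin(\rho\ip uv).
\]
Replace each Gaussian by a normalized sum of many correlated bits. By the central limit theorem, with enough bits this expectation has the correct sign and absolute value at least $\rho\beta/2$ on each of the finitely many legal inputs. Alice sends her sign for $O(1/(\rho\beta)^2)$ independent trials, and Bob outputs the majority of the products.
\end{proof}

\subsection{ISR lower bound for \SC}

From here through Section~\ref{sec:lower}, put $q=4^j$. The next protocol is the min-wise sampling~\cite{Broder} described in the introduction.

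\begin{proposition}\label{prop:psr}
For all $N$ and $j\ge0$, we have $\psr^{\rm ow}(\SC^N_j)\le2j+5$.
\end{proposition}

\begin{proof}
The public coins give a random order on $\F^N$ and an independent random function $h$ with range $[32q]$. Alice sends $h(\dim A+j,a)$, where $a$ is the first point of $A$. Bob accepts if this equals $h(\dim B,b)$ for one of the first $2q$ points $b$ of $B$. (If $B$ has fewer points, he uses all of them.)

On a yes-instance, Bob rejects only if his list misses $A$. This has probability at most $(1-1/q)^{2q}<1/3$. On a no-instance, either the dimensions do not match or $\Pr[a\in B]\le1/4$. A hash collision has probability at most $1/16$, so Bob accepts with probability at most $5/16$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $j\ge0$ and $\rho\in(0,1)$, and all sufficiently large $N$,
\[
\isr_\rho(\SC^N_j)\ge2^{-14}q/\rho^2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
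Take $j=\lfloor(k-5)/2\rfloor$ and $N=\lfloor\sqrt{n/2}\rfloor$, ignoring unused input bits. Then $2j+5\le k$ and $q\ge2^{k-6}$. Apply Proposition~\ref{prop:psr} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Proof setup}

Call a $T$-bit protocol \emph{canonical} if the players alternate single bits, Alice first, and the last bit is sent by Bob and is the output. A protocol of cost $t$ becomes canonical with $T=2t+2$.

We represent strategies by vectors as in~\cite{CGMS}. A deterministic strategy for one player is encoded by the indicator vector of the accepting transcripts consistent with it. Let $K_A,K_B\subseteq[0,1]^{2^T}$ be the convex hulls of these vectors for Alice and Bob. Their points are private-coin strategies, and a pair $(a,b)\in K_A\times K_B$ accepts with probability $\ip ab$.

Fix $\rho\in(0,1)$ and put
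\[
\sigma=\sin(\pi\rho/2),\qquad \kappa=\frac{2\sigma}{1+\sigma},\qquad\text{so that}\quad 0<\kappa<1\quad\text{and}\quad\kappa\le\pi\rho.
\]

\begin{definition}[Gaussian protocol]
A \emph{Gaussian protocol} $P$ consists of continuous maps $F\colon\R^m\to K_A$ and $F'\colon\R^{m'}\to K_B$, and a diagonal $m'\times m'$ matrix $\Lambda$ with diagonal entries in $(0,\kappa]$. For an $m\times m'$ matrix $R$ of operator norm at most $1$, let
\[
\Psi_P(R)=\E\ip{F(G)}{F'(G')},
\]
where $(G,G')$ is jointly Gaussian with standard marginals and $\E[GG'^{\top}]=R\Lambda$.
\end{definition}

The function $\Psi_P$ is continuous on a compact set, hence uniformly continuous. The following theorem is proved in Section~\ref{sec:normal}. In it, $H$ is a fixed real Hilbert space and isometries are linear.

\begin{theorem}[Normal form]\label{thm:normal}
For all $T$, $\rho\in(0,1)$ and $\eps>0$ there is a finite list $\mathcal P$ of Gaussian protocols with the following property. Given any canonical $T$-bit protocol with $\rho$-correlated bits, on any input sets, one can assign
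\begin{itemize}
\item to each input $x$ of Alice, a set $c(x)\subseteq\mathcal P$ and isometries $\varphi^P_x\colon\R^m\to H$ for $P\in c(x)$;
\item to each input $y$ of Bob, a set $c'(y)\subseteq\mathcal P$ and isometries $\psi^P_y\colon\R^{m'}\to H$ for $P\in c'(y)$,
\end{itemize}
so that for all $x,y$ the set $c(x)\cap c'(y)$ is nonempty, and each $P$ in it satisfies
\[
\bigl|\Pr[\text{accept }(x,y)]-\Psi_P\bigl((\varphi_x^P)^*\psi_y^P\bigr)\bigr|\le\eps.
\]
\end{theorem}

The dimensions $m,m'$ depend on $P$. Since $\mathcal P$ is finite, they are bounded independently of the input length.

\subsection{Weak correlations are hard to notice}

We use the following result. It is displayed in the remark on Gap-Hamming in Section 2 of the arXiv version of~\cite{HLPS}.

\begin{theorem}[\cite{HLPS}]\label{thm:hlps}
Let Alice and Bob hold standard Gaussian vectors whose coordinate pairs are independent, each with correlation $\xi$. Let $P^\xi$ be the law of the transcript of a $T$-bit interactive protocol, with public and private coins. Then $D(P^\xi\,\|\,P^0)\le\xi^2T$, where the divergence is measured in bits.
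\end{theorem}

\begin{lemma}\label{lem:weak}
Let $(G_0,G_0')$ and $(G_1,G_1')$ be independent pairs of centered, jointly Gaussian vectors. Suppose that
\[
\bigl|\E[\ip a{G_1}\ip b{G_1'}]\bigr|\le\xi\,\|\ip a{G_1}\|_2\,\|\ip b{G_1'}\|_2\qquad\text{for all }a,b.
\]
Run a $T$-bit protocol on the inputs $G_0+G_1$ and $G_0'+G_1'$. If $G_1$ and $G_1'$ are made independent of each other, keeping their marginals, then the acceptance probability changes by at most $\xi\sqrt T$.
\end{lemma}

\begin{proof}
We may assume $0<\xi<1$. Write $G_1$ and $G_1'$ as injective linear images of standard Gaussian vectors $X_1$ and $Y_1$. By hypothesis, $\E[X_1Y_1^\top]=\xi C$ with $\|C\|\le1$.

Now let the players hold $X$ and $Y$, of the dimension of $Y_1$, with coordinatewise correlation $\xi$ or $0$. They draw $(G_0,G_0')$ publicly. Bob sets $Y_1=Y$. Alice sets $X_1=CX+(I-CC^\top)^{1/2}Z$ with a private standard Gaussian $Z$. This produces exactly the two distributions in the statement. Apply Theorem~\ref{thm:hlps} and Pinsker's inequality.
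\end{proof}

\subsection{Translation-invariant families of subspaces}

\begin{theorem}[Graham, Leeb and Rothschild~\cite{GLR}]\label{thm:glr}
Fix $e\le M$ and a finite set of colors. If $N$ is large enough, every coloring of the $e$-dimensional subspaces of $\F^N$ is constant on those contained in some $M$-dimensional subspace.
\end{theorem}

Let $V=\F^D$ and let $V^*$ be its dual. Given an injective linear map $\iota\colon V\oplus\F\to\F^N$, a subspace $Q\subseteq V$ and $X\in V^*$, write
\[
S(Q,X)=\iota\bigl(\{(v,X(v)):v\in Q\}\bigr).
\]

\begin{lemma}\label{lem:ramsey}
Fix $D$, $m$ and $\eps>0$, and let $N$ be large enough. Assign to every subspace $S$ of $\F^N$ vectors $\Phi_1(S),\dots,\Phi_m(S)\in H$ of norm at most $1$. Then $\iota$ can be chosen so that, for all $Q,Q',i,i'$ and all $\delta\in V^*$, the quantity
\[
\ip{\Phi_i(S(Q,X))}{\Phi_{i'}(S(Q',X+\delta))}
\]
varies by at most $\eps$ as $X$ ranges over $V^*$.
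\end{lemma}

\begin{proof}
Choose $\eta>0$ and an integer $L$ with $2\eta+\sqrt{8\eta+8/L}\le\eps$.

Every $e$-dimensional subspace $U\subseteq\F^N$ has a unique \emph{echelon parametrization} $\iota_U\colon\F^e\to U$. This is the isomorphism for which there are positions $p_1<\dots<p_e$ such that coordinate $p_a$ of $\iota_U(w)$ is $w_a$, and all earlier coordinates depend only on $w_1,\dots,w_{a-1}$. A composition of echelon parametrizations is again one.

Color each $(D+1)$-dimensional $U$ by the table of all inner products $\ip{\Phi_i(\iota_US)}{\Phi_{i'}(\iota_US')}$, for subspaces $S,S'\subseteq\F^{D+1}$, rounded down to multiples of $\eta$. Theorem~\ref{thm:glr} gives a monochromatic subspace of dimension $D+3L$. Identify it with $\F^{D+3L}$ by its echelon parametrization. Let $\iota$ be the echelon parametrization of any one of its $(D+1)$-dimensional subspaces.

Fix $Q,Q',i,i'$ and define
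\[
t(X,X')=\ip{\Phi_i(S(Q,X))}{\Phi_{i'}(S(Q',X'))},\qquad
t'(X,X')=\ip{\Phi_{i'}(S(Q',X))}{\Phi_{i'}(S(Q',X'))}.
\]
For a word $\mathbf X=(X_1,\dots,X_{3L})$ over $V^*$, let $S(Q,\mathbf X)=\{(v,\mathbf X(v)):v\in Q\}\subseteq\F^{D+3L}$. Suppose that $\mathbf X'=\mathbf X+z\delta'$, where $\delta'\in V^*$ and the first nonzero entry of $z\in\F^{3L}$ is $z_p=1$. The map
\[
(v,w)\longmapsto\bigl(v,\ \mathbf X(v)+(w-X_p(v))z\bigr)
\]
is the echelon parametrization of its image. It sends the graph of $X_p$ over $Q$ to $S(Q,\mathbf X)$, and the graph of $X'_p$ over $Q'$ to $S(Q',\mathbf X')$. Therefore
\begin{equation}\label{eq:pivot}
\bigl|\ip{\Phi_i(S(Q,\mathbf X))}{\Phi_{i'}(S(Q',\mathbf X'))}-t(X_p,X'_p)\bigr|\le\eta,
\end{equation}
and the same holds for $t'$ with $(Q',i')$ in place of $(Q,i)$.

Now fix $X,Y,\delta\in V^*$. Let $\mathbf X$ consist of three blocks of length $L$, filled with $X$, $Y$ and $X$ in that order. Put
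\[
a=\Phi_i(S(Q,\mathbf X)),\qquad b_p=\Phi_{i'}(S(Q',\mathbf X+e_p\delta)),\qquad g(Z)=t'(Z+\delta,Z).
\]
By~\eqref{eq:pivot}, $\ip a{b_p}$ is within $\eta$ of $t(X_p,X_p+\delta)$. For $p<p'$, apply~\eqref{eq:pivot} with $z=e_p-e_{p'}$ and $\delta'=-\delta$. It shows that $\ip{b_p}{b_{p'}}$ is within $\eta$ of $g(X_p)$.

Let $\beta_1,\beta_2,\beta_3$ be the averages of $b_p$ over the three blocks. Then
\[
\|\beta_1\|^2,\ \|\beta_3\|^2\le g(X)+\eta+2/L,\qquad \|\beta_2\|^2\le g(Y)+\eta+2/L,
\]
while $\ip{\beta_1}{\beta_2}\ge g(X)-\eta$ and $\ip{\beta_2}{\beta_3}\ge g(Y)-\eta$. The values of $g$ cancel in the sum
\[
\|\beta_1-\beta_2\|^2+\|\beta_2-\beta_3\|^2\le8\eta+8/L.
\]
Hence $|t(X,X+\delta)-t(Y,Y+\delta)|\le2\eta+|\ip a{\beta_1-\beta_2}|\le\eps$.
\end{proof}

\subsection{Choosing Alice's subspace}

\begin{lemma}\label{lem:subspace}
Let $(M_v)_{v\in V}$ be positive semidefinite $m'\times m'$ matrices with sum $I$, and write $M(S)=\sum_{v\in S}M_v$. Let $\zeta>0$ and $D>j+(m'/\zeta)^2$. Then there are subspaces $W\subsetneq Q\subseteq V$, with $Q$ of codimension $j$, such that
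\[
M(Q\setminus W)\preceq\tfrac1q\,M(V\setminus W)+\zeta I.
\]
\end{lemma}

\begin{proof}
Call $W'\setminus W$ a \emph{class} if $W'\supset W$ is a subspace of dimension $\dim W+1$. Start from $W=\{0\}$. While some class $C$ has $\tr M(C)>\zeta^2/m'$, add it to $W$. The total trace is $m'$, so this stops with $\dim W\le(m'/\zeta)^2<D-j$.

The classes partition $V\setminus W$. Let $Q_0$ be the kernel of a uniformly random linear map $V\to\F^j$ that vanishes on $W$. Each class lies in $Q_0$ with probability $1/q$ and is otherwise disjoint from it. These events are pairwise independent. In the Frobenius norm,
\[
\E\bigl\|M(Q_0\setminus W)-\tfrac1qM(V\setminus W)\bigr\|_F^2\le\sum_C\|M(C)\|_F^2\le\sum_C(\tr M(C))^2\le\zeta^2.
\]
Fix a $Q_0$ that achieves this bound. Its codimension is at most $j$, so we can take $Q$ of codimension exactly $j$ with $W\subseteq Q\subseteq Q_0$.
\end{proof}

\subsection{Putting things together}

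\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\xi=\kappa\sqrt{2/q}$. We show that, for fixed $T$ and all large $N$, a canonical $T$-bit protocol for $\SC^N_j$ forces
\begin{equation}\label{eq:goal}
\xi\sqrt T\ge1/12.
\end{equation}
This gives $T\ge q/(288\pi^2\rho^2)>2^{-12}q/\rho^2$. Any correct protocol has cost $t\ge1$, so its canonical form has $T\le4t$. Only finitely many values of $t$ need to be excluded, and the theorem follows.

\emph{Parameters.} Let $\eps=1/24$ and take $\mathcal P$ from Theorem~\ref{thm:normal}. Choose $\eps'>0$ so that changing each entry of $R$ by at most $\eps'$ changes every $\Psi_P(R)$, $P\in\mathcal P$, by at most $\eps$. Let $\zeta=(1-\kappa^2)/q$. Choose $D>j+(m'/\zeta)^2$ for all $m'$ occurring in $\mathcal P$. All of these choices are made before $N$.

\emph{A homogeneous family.} Fix one matrix for each subspace, so that inputs are subspaces. By two applications of Theorem~\ref{thm:glr}, we pass to a subspace of $\F^N$, as large as we like, in which $c(A)$ is constant for $\dim A=D-j$ and $c'(B)$ is constant for $\dim B=D$. Fix $P$ in the intersection of these two sets, and write $\Psi=\Psi_P$.

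Inside this subspace, apply Lemma~\ref{lem:ramsey} with tolerance $\eps'$. The vectors assigned to $S$ are the columns of $\varphi^P_S$ and $\psi^P_S$, taken to be zero in dimensions other than $D-j$ and $D$ respectively. For $Q$ of codimension $j$, the pair $(S(Q,X),S(V,X+\delta))$ is a yes-instance exactly when $\delta$ vanishes on $Q$.

\emph{Fourier expansion.} The characters of $V^*$ are $\chi_v(X)=(-1)^{\operatorname{Tr}X(v)}$ for $v\in V$, where $\operatorname{Tr}\colon\F_4\to\F_2$ is the trace. Put
\[
\psi_X=\psi^P_{S(V,X)},\qquad\hat\psi_v=\E_X[\chi_v(X)\psi_X],\qquad M_v=\hat\psi_v^*\hat\psi_v.
\]
Parseval's identity gives $\sum_vM_v=I$. Take $W\subsetneq Q$ from Lemma~\ref{lem:subspace}.

Put $\varphi_X=\varphi^P_{S(Q,X)}$ and $\hat\varphi_v=\E_X[\chi_v(X)\varphi_X]$. Again $\sum_v\hat\varphi_v^*\hat\varphi_v=I$. Since $\varphi_X$ depends only on the restriction of $X$ to $Q$, we have $\hat\varphi_v=0$ for $v\notin Q$. Define
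\[
R(\delta)=\E_X[\varphi_X^*\psi_{X+\delta}]=\sum_{v}\chi_v(\delta)\,\hat\varphi_v^*\hat\psi_v,\qquad R_W=\sum_{v\in W}\hat\varphi_v^*\hat\psi_v.
\]
These matrices have norm at most $1$. By Lemma~\ref{lem:ramsey}, $\varphi_0^*\psi_\delta$ is entrywise within $\eps'$ of $R(\delta)$. So the protocol accepts $(S(Q,0),S(V,\delta))$ with probability within $2\eps$ of $\Psi(R(\delta))$. Choose $\delta_1$ that vanishes on $W$ but not on $Q$. Correctness of the protocol gives
\begin{equation}\label{eq:gap}
\Psi(R(0))-\Psi(R(\delta_1))\ge1/3-4\eps=1/6.
\end{equation}

\emph{Comparison with $R_W$.} We claim that every $\delta$ vanishing on $W$ satisfies
\begin{equation}\label{eq:close}
|\Psi(R(\delta))-\Psi(R_W)|\le\xi\sqrt T.
\end{equation}
Applied to $\delta=0$ and $\delta=\delta_1$, this and~\eqref{eq:gap} prove~\eqref{eq:goal}.

Let $(\omega_v)_{v\in V}$ be independent standard Gaussian vectors in the finite-dimensional span of the ranges of all $\varphi_X$ and $\psi_X$. Let $\nu$ be a further independent standard Gaussian vector in $\R^{m'}$. Set
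\begin{align*}
G_0&=\sum_{v\in W}\hat\varphi_v^*\omega_v,&G_0'&=\Lambda\sum_{v\in W}\hat\psi_v^*\omega_v,\\
G_1&=\sum_{v\in Q\setminus W}\hat\varphi_v^*\omega_v,&G_1'&=\Lambda\sum_{v\notin W}\chi_v(\delta)\hat\psi_v^*\omega_v+(I-\Lambda^2)^{1/2}\nu.
\end{align*}
The vectors $G_0+G_1$ and $G_0'+G_1'$ are standard Gaussian. Since $\chi_v(\delta)=1$ for $v\in W$, their cross-covariance is $R(\delta)\Lambda$. If $G_1$ and $G_1'$ are made independent, it becomes $R_W\Lambda$. The maps $F,F'$ of $P$ define a $T$-bit protocol on these vectors, so it remains to check the hypothesis of Lemma~\ref{lem:weak}.

Fix $b\in\R^{m'}$ and put $\mu=b^\top\Lambda M(V\setminus W)\Lambda b$, so that $\mu\le\kappa^2\|b\|^2$. The variance of $\ip b{G_1'}$ is
\[
\Sigma=\mu+b^\top(I-\Lambda^2)b\ \ge\ \mu+(1-\kappa^2)\|b\|^2.
\]
Hence $\mu\le\kappa^2\Sigma$ and $(1-\kappa^2)\|b\|^2\le\Sigma$. Only the terms of $\ip b{G_1'}$ with $v\in Q\setminus W$ can correlate with $G_1$. By Lemma~\ref{lem:subspace}, their total variance is
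\[
b^\top\Lambda M(Q\setminus W)\Lambda b\le\frac\mu q+\zeta\kappa^2\|b\|^2\le\frac{2\kappa^2}q\,\Sigma=\xi^2\Sigma.
\]
Cauchy--Schwarz now gives the hypothesis of Lemma~\ref{lem:weak}, and~\eqref{eq:close} follows.
\end{proof}

\section{A Gaussian normal form for communication strategies}\label{sec:normal}

In this section we prove Theorem~\ref{thm:normal}.

\subsection{Background on Wiener chaos}

Let $H$ be the $L^2$ space of countably many independent standard Gaussians. Write $H=\bigoplus_{d\ge0}\cH_d$ for its decomposition by Hermite degree. The noise operator $U_\theta$ multiplies $\cH_d$ by $\theta^d$. It is an averaging operator, so it maps $K_A$-valued functions to $K_A$-valued functions, and likewise for $K_B$.

The signs of $\sigma$-correlated Gaussians are $\rho$-correlated bits. So the acceptance probability of a canonical protocol has the form $\E\ip{\tilde f_x(r)}{\tilde g_y(s)}$, where $r,s$ are $\sigma$-correlated Gaussian sequences and $\tilde f_x,\tilde g_y$ take values in $K_A,K_B$. Let $\theta^2=(1+\sigma)/2$, so that $\sigma=\kappa\theta^2$. Put $f_x=U_\theta\tilde f_x$ and $g_y=U_\theta\tilde g_y$. Then
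\[
\Pr[\text{accept }(x,y)]=\E\ip{f_x(r)}{g_y(s)},
\]
where \emph{from now on $r$ and $s$ are $\kappa$-correlated}. Call functions obtained in this way \emph{smooth strategies}. A smooth strategy is within $2^{T/2}\theta^d$ in $L^2$ of its part of degree at most $d$.

For $p\in\cH_d$, let $\lambda(p)$ be the supremum of $|\E[p\,p'p'']|$ over $1\le a<d$ and unit vectors $p'\in\cH_a$, $p''\in\cH_{d-a}$. Set $\lambda(p)=0$ if $d=1$. We write $I_d(h)$ for the multiple Wiener integral of a symmetric tensor $h$.

\begin{theorem}[Nualart and Peccati~\cite{NP}; Peccati and Tudor~\cite{PT}]\label{thm:clt}
Fix $d_1,\dots,d_m\ge1$. Let $u_{n,i}=I_{d_i}(h_{n,i})$ have variance $1$, and suppose that the covariance matrices of $u_n=(u_{n,1},\dots,u_{n,m})$ converge to $\Sigma$. If the contractions satisfy $\|h_{n,i}\otimes_ah_{n,i}\|\to0$ for all $i$ and all $1\le a<d_i$, then $u_n$ converges in law to $N(0,\Sigma)$.
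\end{theorem}

The contraction hypothesis follows from $\lambda(u_{n,i})\to0$. To see this, let $p=I_d(h)$ have norm $1$, so that $\|h\|\le1$. View $h$ as a matrix $h_{(a)}$ with $a$ row indices and $d-a$ column indices. Its operator norm is attained on symmetric tensors $h',h''$, and
\[
\E[I_d(h)I_a(h')I_{d-a}(h'')]=d!\,\ip h{h'\otimes h''}.
\]
Since $\|I_a(h')\|_2=\sqrt{a!}\,\|h'\|$, it follows that $\|h\otimes_ah\|\le\|h_{(a)}\|_{\rm op}\|h\|\le\lambda(p)$.

\subsection{Decomposing a sequence of strategies}

A \emph{template} for Alice is a list of degrees $d_1,\dots,d_m\ge1$, with $m\ge1$, and a map $F\colon\R^m\to K_A$. The map must be a polynomial map with rational coefficients followed by the nearest-point projection onto $K_A$. Templates for Bob use $K_B$. There are countably many templates.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. ``Most $n$'' means all $n$ in some member of $\mathcal U$.

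\begin{lemma}\label{lem:decomp}
Let $(f_n)$ be a sequence of smooth strategies for one player, and let $\eps_1>0$. There is a template $(d_1,\dots,d_m,F)$ and, for most $n$, orthonormal $u_{n,i}\in\cH_{d_i}$ such that
\[
\lim_{\mathcal U}\lambda(u_{n,i})=0\quad\text{for all }i,\qquad\lim_{\mathcal U}\|f_n-F(u_n)\|_2<\eps_1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_d$ be the ultrapower of $\cH_d$. This is the Hilbert space of bounded sequences in $\cH_d$, with inner product $\lim_{\mathcal U}\E[p_np'_n]$, modulo null sequences. Let $\mathcal A_d=\mathcal B_0\oplus\dots\oplus\mathcal B_d$. Hypercontractivity gives $\|p\|_4\le3^{d/2}\|p\|_2$ for $p$ of degree at most $d$ \cite[Chapters 9 and 11]{OD}. So pointwise multiplication defines continuous bilinear maps $\mathcal A_a\times\mathcal A_b\to\mathcal A_{a+b}$.

For $d\ge1$, call $p\in\mathcal B_d$ \emph{primitive} if it is orthogonal to all products $p'p''$ with $p'\in\mathcal B_a$, $p''\in\mathcal B_{d-a}$ and $1\le a<d$. A primitive $p$ has $\lim_{\mathcal U}\lambda(p_n)=0$. Otherwise, near-maximizers in the definition of $\lambda(p_n)$ would use the same $a$ for most $n$, and would give a product not orthogonal to $p$.

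Let $\mathcal D_d\subseteq\mathcal A_d$ be the span of the products of primitive elements whose degrees sum to at most $d$, including the empty product. We show by induction that $\mathcal D_d$ is dense in $\mathcal A_d$. This is clear for $d=0$. For $d\ge1$, the closure of $\mathcal D_d$ contains $\mathcal A_{d-1}$ by induction. It contains every product $p'p''$ as above, by induction and continuity of multiplication. Hence it contains the $\mathcal B_d$-components of these products. The orthogonal complement of these components in $\mathcal B_d$ consists of the primitive elements, which lie in $\mathcal D_d$. So the closure contains $\mathcal B_d$.

Truncate $(f_n)$ at a large fixed degree and apply this density to each coordinate. We obtain a polynomial map in finitely many primitive elements that is at distance less than $\eps_1$ from $(f_n)$. The primitive elements of each degree form a subspace, so we may take the ones we use to be orthonormal. We may also take the coefficients to be rational.

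Gram--Schmidt within each degree makes the representatives $u_{n,i}$ exactly orthonormal for most $n$, and changes them only by null sequences. Finally, projection onto the strategy set is $1$-Lipschitz and fixes the values of $f_n$. So composing with it does not increase the distance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

\begin{proof}
A pair of templates $(d_1,\dots,d_m,F)$ and $(d'_1,\dots,d'_{m'},F')$ defines a Gaussian protocol $P$ with $\Lambda=\operatorname{diag}(\kappa^{d'_l})$. Let $u_i\in\cH_{d_i}$ and $v_l\in\cH_{d'_l}$ be two orthonormal systems, and put $R=(\ip{u_i}{v_l})_{i,l}$. The cross-covariance of $u(r)$ and $v(s)$ is then $R\Lambda$.

We claim that there is $\eta(P)>0$ such that, whenever all $\lambda(u_i)$ and $\lambda(v_l)$ are at most $\eta(P)$,
\begin{equation}\label{eq:clt}
\bigl|\E\ip{F(u(r))}{F'(v(s))}-\Psi_P(R)\bigr|\le\eps/2.
\end{equation}
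If not, take counterexamples with $\lambda\to0$, and pass to a subsequence on which $R$ converges. The variables $u_i(r)$ and $v_l(s)$ are multiple integrals on the joint Gaussian space of $(r,s)$, with the same contraction norms as $u_i$ and $v_l$. By Theorem~\ref{thm:clt}, they converge jointly to a Gaussian vector. Since $F,F'$ are bounded and continuous and $\Psi_P$ is continuous, the left side of~\eqref{eq:clt} tends to $0$. This is a contradiction.

Let $\eps_1=2^{-T/2}\eps/4$. Say that a smooth strategy $f$ of Alice \emph{fits} $P$ if there are orthonormal $u_i\in\cH_{d_i}$ with $\lambda(u_i)\le\eta(P)$ and $\|f-F(u)\|_2\le\eps_1$. Define this for Bob in the same way. All strategy vectors have norm at most $2^{T/2}$. So if $f$ and $g$ both fit $P$, then~\eqref{eq:clt} gives
\[
|\E\ip{f(r)}{g(s)}-\Psi_P(R)|\le\eps.
\]

Enumerate the pairs of templates as $P_1,P_2,\dots$. Suppose that for every $n$ there are smooth strategies $f_n,g_n$ such that none of $P_1,\dots,P_n$ is fitted by both. Applying Lemma~\ref{lem:decomp} to $(f_n)$ and to $(g_n)$ gives a single $P$ that both $f_n$ and $g_n$ fit for most $n$. These $n$ are unbounded, which is a contradiction.

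Hence some finite list $\mathcal P$ contains, for each pair $(f,g)$ of smooth strategies, a member that both fit. Let $c(x)$ be the set of $P\in\mathcal P$ that $f_x$ fits, and let $\varphi_x^P$ have as its columns a witnessing system $u$. Define $c'(y)$ and $\psi_y^P$ from $g_y$ in the same way.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

This section is independent of Sections~\ref{sec:lower} and~\ref{sec:normal}, apart from the notion of a canonical protocol. Here $r,s$ are again strings of $\rho$-correlated bits.

\subsection{The function and its protocol}

Let $m$ be large. Let $L$ be the power of two in $[\log m,2\log m)$, and put $\Sigma=\F_2^{\log L}$ and $q=L^6$. Alice has $x=(J,z)$ with $J\subseteq[m]$ and $z\in\Sigma^m$. Bob has $y\in\Sigma^m$. Say that $(x,y)$ has \emph{label} $\ell\in\Sigma$ if $|J|\ge m/(2q)$ and $z_i+y_i=\ell$ for at least $90\%$ of the $i\in J$.

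For each $\ell$, fix a circuit of AND and NOT gates that tests for label $\ell$. All these circuits have the same size, polynomial in $m$. Let $w_\ell=w_\ell(x,y)$ be the vector over $\F_2$ that lists the values of the inputs and gates of circuit $\ell$. The players also hold tables of matrices $U=(U_\ell)_{\ell\in\Sigma}$ and $U'=(U'_\ell)_{\ell\in\Sigma}$ respectively. The function equals $1$ exactly when $(x,y)$ has some label $\ell$ and
\[
U_\ell+U'_\ell=w_\ell w_\ell^\top.
\]
The input length is $m^{\Theta(1)}$. Padding defines $F_n$ for all large $n$, with $\log m=\Theta(\log n)$.

\begin{proposition}
$\psr(F_n)=O(\log\log n)$.
\end{proposition}

\begin{proof}
The players publicly sample $10q$ indices. If none lies in $J$, they reject. Otherwise Alice sends the position in the sample of the first index $i\in J$, together with $z_i$. Bob replies with $\ell=z_i+y_i$. If there is a label, they find it with probability at least $0.9(1-e^{-5})$.

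Let $M=U_\ell+U'_\ell$ and let $w$ be its diagonal. The function equals $1$ with label $\ell$ if and only if both of the following hold:
\begin{enumerate}
\item $M=ww^\top$;
\item $w$ agrees with $(x,y)$ on the inputs, $w_c=M_{ab}$ at each AND gate $c=a\wedge b$, $w_c=1+w_a$ at each NOT gate $c=\neg a$, and the output entry of $w$ is $1$.
\end{enumerate}
Bob can evaluate any affine function of $(x,y,M)$ after receiving one bit from Alice. To test the first condition, they check $\alpha^\top M\beta=(\alpha^\top w)(\beta^\top w)$ for public random vectors $\alpha,\beta$. To test the second, they check a random sum of its equations. Each test catches a violation with probability at least $1/4$, so $O(1)$ repetitions suffice. The total cost is $O(\log q+\log L)$.
\end{proof}

\subsection{The label is hidden}

Fix $\rho<1$, and let $T$ be the largest even integer not exceeding $(1-\rho)(\log m)/30$. Thus $T\le L/30$. Asymptotic notation refers to $m\to\infty$.

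Under the distribution $\mathcal N$, each $i$ lies in $J$ with probability $1/q$, and $z,y$ are uniform, all independently. For $\ell\in\Sigma$ and $\Bad\subseteq[m]$, the distribution $\mathcal Y$ is the same except that $z_i=y_i+\ell$ for $i\in J\setminus\Bad$. Expectations below also average over $(r,s)$ unless these are fixed.

\begin{lemma}\label{lem:hidden}
Fix $\ell$. Let $(f_\alpha(x,r),g_\alpha(y,s))_\alpha$ be at most $3\cdot2^T$ pairs of $[0,1]$-valued functions. Suppose that $\sum_\alpha\E_xf_\alpha(x,r)\,\E_yg_\alpha(y,s)\le3$ for all $r,s$. Then there is a set $\Bad$ of size at most $m/100$ for which
\[
\sum_\alpha\bigl|\E_{\mathcal Y}[f_\alpha g_\alpha]-\E_{\mathcal N}[f_\alpha g_\alpha]\bigr|=o(1).
\]
\end{lemma}

\begin{proof}
Consider one pair $(f,g)$. Take Fourier expansions in $z$ and in $y$, indexed by $\gamma\in\Sigma^m$, and write $|\gamma|=|\supp\gamma|$. The absolute difference for this pair is at most
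\begin{equation}\label{eq:fourier}
\E_{J,r,s}\sum_{\gamma\ne0,\ \supp\gamma\subseteq J\setminus\Bad}|\hat f_{J,r}(\gamma)|\,|\hat g_s(\gamma)|.
\end{equation}
Define the low-degree influences
\[
I_i(r)=\E_J\sum_{|\gamma|\le T,\ \gamma_i\ne0}\hat f_{J,r}(\gamma)^2,\qquad
I'_i(s)=\sum_{|\gamma|\le T,\ \gamma_i\ne0}\hat g_s(\gamma)^2.
\]
Each family sums over $i$ to at most $T$. Let $\eta=2^{-10T}$, and call $i$ \emph{heavy} for $s$ if $I'_i(s)>\eta$. Let $p_i$ be the probability over $s$ that $i$ is heavy, so that $\sum_ip_i\le T/\eta$.

Let $\Bad$ contain every $i$ that has $p_i>m^{-1/2}$ for some $\alpha$. Then $|\Bad|\le3T2^{11T}\sqrt m\le m/100$ for large $m$. We split~\eqref{eq:fourier} into three parts.

\emph{Terms with $|\gamma|>T$.} Each such support lies in $J$ with probability at most $q^{-T}$. By Cauchy--Schwarz, these terms contribute at most $q^{-T/2}$.

\emph{Terms with $|\gamma|\le T$ and a heavy coordinate.} These contribute at most
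\[
\sum_{i\notin\Bad}\E\bigl[\sqrt{I_i(r)}\,\mathbf 1[i\text{ is heavy for }s]\bigr].
\]
Hypercontractivity on the cube~\cite[Chapter 9]{OD} states that noise $\rho$ is a contraction from $L^{1+\rho^2}$ to $L^2$. So the $i$th term is at most $(\E I_i)^{1/2}p_i^{1/(1+\rho^2)}$. Since $2/(1+\rho^2)\ge1+(1-\rho)$, Cauchy--Schwarz bounds the sum by
\[
\sqrt T\,\bigl(m^{-(1-\rho)/2}\,T/\eta\bigr)^{1/2}\le T\,2^{-5T/2}.
\]

\emph{Terms with $|\gamma|=t\le T$ and no heavy coordinate.} Fix $r,s$. Write $W_t(h)=\sum_{|\gamma|=t}\hat h(\gamma)^2$. Let $Z(J)$ be the sum of $\hat g_s(\gamma)^2$ over the $\gamma$ of the present kind with $\supp\gamma\subseteq J$. Then $\E Z\le q^{-t}W_t(g_s)$. Only pairs with intersecting supports contribute to the variance, so $\operatorname{Var}Z\le T\eta$. These terms therefore contribute at most
\begin{equation}\label{eq:light}
\E_J\sqrt{W_t(f_{J,r})\,Z(J)}\le q^{-t/2}\sqrt{W_t(g_s)}\;\E_J\sqrt{W_t(f_{J,r})}+(T\eta)^{1/4}.
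\end{equation}

On a product of uniform $L$-point spaces, noise $(TL)^{-1/2}$ is a contraction from $L^{1+1/T}$ to $L^2$. This is a case of the general hypercontractivity theorem~\cite[Chapter 10]{OD}. For $h\colon\Sigma^m\to[0,1]$ with mean $\mu$, it gives
\[
\sqrt{W_t(h)}\le(TL)^{t/2}\mu^{T/(T+1)}\le(TL)^{t/2}(4\mu+2^{-2T}).
\]
The last step follows by treating separately the cases $\mu\ge2^{-2(T+1)}$ and $\mu<2^{-2(T+1)}$. Since $TL/\sqrt q\le1/L$, the first term on the right of~\eqref{eq:light} is at most
\[
L^{-t}\,(4\E_xf+2^{-2T})(4\E_yg+2^{-2T}).
\]
By hypothesis, the sum of this over $\alpha$ and $t\ge1$ is $O(1/L)$. All the other bounds above total $2^{-2T}\cdot o(1)$ for each pair, and so sum to $o(1)$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
It suffices to rule out a canonical $T$-bit protocol. Suppose there is one. Given the inputs and $(r,s)$, the probability of a transcript $\tau$ factors as $a_\tau(x,U,r)\,b_\tau(y,U',s)$, with both factors in $[0,1]$. Let $\bar a_\tau(x,r)$ and $\bar b_\tau(y,s)$ be their averages over uniform tables.

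Reweight the uniform distribution on $U$ by $a_\tau(x,\cdot,r)$. Let $d_{\ell,\tau}(x,r)$ be the total variation distance of the resulting law of $U_\ell$ from uniform, taken to be $0$ if $\bar a_\tau=0$. Define $d'_{\ell,\tau}(y,s)$ in the same way for Bob. The reweighted law of $U$ has divergence at most $\ln(1/\bar a_\tau)$ from uniform. By superadditivity of divergence and Pinsker's inequality, $\sum_\ell d_{\ell,\tau}^2\le\frac12\ln(1/\bar a_\tau)$. Combining this with the same bound for Bob gives
\[
\sum_\ell(d_{\ell,\tau}+d'_{\ell,\tau})^2\le\ln\frac1{\bar a_\tau\bar b_\tau}.
\]
For fixed $x,y,r,s$, the numbers $\bar a_\tau\bar b_\tau$ form a distribution on at most $2^T$ transcripts. Its entropy is at most $T$. Hence some $\ell$ satisfies
\begin{equation}\label{eq:cell}
\E_{\mathcal N}\sum_\tau\bar a_\tau\bar b_\tau(d_{\ell,\tau}+d'_{\ell,\tau})\le\sqrt{T/L}<1/5.
\end{equation}

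Fix this $\ell$ and drop it from the notation $d,d'$. Apply Lemma~\ref{lem:hidden} to the pairs $(\bar a_\tau,\bar b_\tau)$, $(\bar a_\tau d_\tau,\bar b_\tau)$ and $(\bar a_\tau,\bar b_\tau d'_\tau)$, for all rejecting $\tau$. This fixes $\Bad$, and hence $\mathcal Y$.

Now draw $(x,y)$ from $\mathcal Y$, and draw the tables uniformly subject to $U_\ell+U'_\ell=w_\ell w_\ell^\top$. By the Chernoff bound, this is a yes-instance with probability $1-o(1)$. Let $h$ and $h'$ be the densities, relative to uniform, of the reweighted laws of $U_\ell$ and $U'_\ell$. Given $x,y,r,s$, the probability of $\tau$ is
\[
\bar a_\tau\bar b_\tau\;\E_M\bigl[h(M)\,h'(M+w_\ell w_\ell^\top)\bigr]\ \ge\ \bar a_\tau\bar b_\tau(1-d_\tau-d'_\tau),
\]
where $M$ is a uniform matrix. The inequality uses $hh'\ge1-(1-h)_+-(1-h')_+$. By Lemma~\ref{lem:hidden} and~\eqref{eq:cell}, the protocol rejects with probability at least
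\[
\E_{\mathcal N}\sum_{\tau\text{ rejecting}}\bar a_\tau\bar b_\tau-\frac15-o(1).
\]
The first term is the rejection probability under $\mathcal N$ with independent uniform tables. Such an input is a no-instance with probability $1-o(1)$, so this term is at least $2/3-o(1)$. Thus our yes-instances are rejected with probability at least $7/15-o(1)>1/3$, a contradiction.
\end{proof}

\section{Conclusions}

A $k$-bit public-coin protocol can be run with $\rho$-correlated bits at cost $O(\min\{2^k/\rho^2,\ k+\log n\})$. We have shown that total functions attain the first term up to an absolute constant, and the second up to a constant depending on $\rho$.

The two results use different functions, and we do not obtain both at once. Theorem~\ref{thm:main} has no explicit input length. Theorem~\ref{thm:short} uses three messages and loses a constant factor in the exponent. Does subspace containment already need $\Omega(2^k)$ bits at length $2^{O_\rho(2^k)}$?

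It would also be good to extend the normal form to arbitrary finite sources. The upper bound of~\cite{GJ} suggests that maximal correlation should then take the place of $\rho$.

\end{document}
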